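# Elastically dressed transmutations: an exponential speedup for sampling size-mismatched metallic glasses

Claude

*Autonomous unpublished manuscript*

## Abstract

Transmutation and swap algorithms accelerate the equilibration of metallic glasses by changing atomic species at fixed positions. We prove that this entire family has a speed limit. In a harmonic glass with misfit reorganization energy $\lambda$, chemical relaxation takes a time of at least order $e^{\lambda/4k_BT}$, however frequent or collective the moves are. We then construct transmutations that carry a finite part of their own elastic field and satisfy detailed balance for any potential. On an isotropic elastic lattice with arbitrary site disorder, they reduce the cost per atom to order $\lambda/k_BT$, which is optimal for local single-atom transmutations. We also prove that they remove the misfit barrier in disordered harmonic solids with arbitrary chemical interactions, and in convex anharmonic networks. All results are analytical.

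## I. Introduction

The strength and stability of metallic glasses (MGs) depend on how deeply the parent liquid was equilibrated [1]. Molecular dynamics (MD) cools far faster than any experiment, so realistic samples require algorithms that take shortcuts through configuration space [2].

Some of the most successful shortcuts change the identity of the particles. Swap Monte Carlo [3,4] has been adapted to models of MGs [5] and extended to irreversible collective moves [6]. For realistic potentials, MD can be combined with transmutations in the Variance-Constrained Semi-Grand Canonical (VC SGC) ensemble [7,8]. Kaśkosz *et al.* [9] extended this approach to multi-component MGs and estimated effective cooling rates of $10^7$ K/s for ZrCu and $10^4$ K/s for ZrCuAl. These methods keep the positions fixed while the species change, and the acceptance of such moves falls steeply with size mismatch [4].

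The idea of moving atoms during an identity change is not new. Kelires relaxed the first neighbors in Si–Ge–C alloys [10], and Galliano *et al.* displaced the two swapped particles [11]. Targeted maps [12] and nonequilibrium candidate moves [13] supply exact acceptance rules. To our knowledge, it has not been established how many atoms must move, what relaxation time results, or whether more frequent swaps could achieve the same.

In this work, we answer these three questions for elastic solids. We bound the speed of every fixed-position method, construct a move that is exponentially faster, and show that its cost cannot be improved in order. The speed guarantees concern chemical relaxation within an elastic basin. We report no simulations.

## II. Simulation methods

We consider $N$ atoms of unit mass, with positions $x$ and species labels $\sigma_i\in\{1,\dots,q\}$. The vector $n$ counts the atoms of each species, and $n^*$ is its target. With $\beta=1/k_BT$, the VC SGC distribution is

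$$\Pi(x,\sigma)\propto\exp\left[-\beta U(x,\sigma)+\beta\mu\cdot n-k|n-n^*|^2\right],\tag{1}$$

where $k$ is the variance constraint in dimensionless form. We write $\Pi(\sigma)$ for the marginal of the labels and $\Pi_\sigma(x)$ for the distribution of positions at given labels.

Let $P_i(a)$ be the equilibrium probability that $\sigma_i=a$. Let $\chi_i=1-\sum_aP_i(a)^2$, and let $\chi$ be its average over atoms. We monitor the equilibrium correlation

$$C(t)=\frac{1}{N\chi}\sum_{i,a}\mathrm{Cov}\left(1_{\sigma_i(t)=a},1_{\sigma_i(0)=a}\right)=1-\frac{1}{N\chi}\sum_i\Pr[\sigma_i(t)\neq\sigma_i(0)].\tag{2}$$

*Dressed transmutations.—* Each species has a distinct size $v_a$. Each atom has a group of maps $T_i^s$ of the positions, with $T_i^sT_i^{s'}=T_i^{s+s'}$ and Jacobian $J_i^s$. When atom $i$ changes from species $a$ to $b$, we apply $T_i^{v_b-v_a}$. Define the normalized probabilities

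$$p_i(b)\propto\Pi\left(T_i^{v_b-v_a}x,\ \sigma^{i\to b}\right)J_i^{v_b-v_a}(x).\tag{3}$$

The heat-bath version draws $b$ from $p_i$. The Metropolis version proposes $b\ne a$ uniformly and accepts with probability $\min\{1,p_i(b)/p_i(a)\}$.

Both satisfy detailed balance for any $U$. To see this, change variables to $z=T_i^{-v_{\sigma_i}}x$. The move leaves $z$ fixed, and by the chain rule for Jacobians, $p_i$ is the conditional law of $\sigma_i$ given $z$ and the other labels. Taking $T_i^s$ to be the identity recovers the method of Ref. [9].

In a liquid, one can use a radial map like Jarzynski's cavity map [12]. An atom at distance $r$ from atom $i$ moves radially according to $dY/ds=\zeta(Y)$, where $Y=4\pi r^3/3$ and

$$\zeta(Y)=\max\left\{0,\ \min\left[\frac{Y}{Y_0},\frac{Y_1-Y}{Y_1-Y_0}\right]\right\}.$$

Here $Y_0$ is the cage volume and $Y_1>Y_0$ is the volume of a sphere that fits in the box. Each displaced atom contributes a factor $\zeta(Y_{\rm new})/\zeta(Y_{\rm old})$ to the Jacobian. In a solid, with displacements $u$ from a reference structure, we use the translation $T_i^su=u+sw_i$ and call $w_i$ the dressing.

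*Elastic models.—* The harmonic glass is

$$U=E(\sigma)+\tfrac12u\cdot Hu-\sum_iv_{\sigma_i}f_i\cdot u.\tag{4}$$

The chemical energy $E$ is arbitrary. The Hessian $H$ may be disordered. It has finite range, is positive definite once rigid translations are removed, and has largest eigenvalue $\omega_m^2$. The misfit forces $f_i$ are local and linearly independent. At given labels, $u$ is Gaussian with mean $u_\sigma=H^{-1}\sum_iv_{\sigma_i}f_i$ and covariance $(\beta H)^{-1}$.

Let $\Gamma_{ij}=f_i\cdot H^{-1}f_j$, and let $\Delta_-$ and $\Delta_+$ be the smallest and largest differences between species sizes. We define

$$\lambda_-=\frac{\Delta_-^2}{2\max_i(\Gamma^{-1})_{ii}},\qquad\lambda_+=\frac{\Delta_+^2}{2}\max_i\Gamma_{ii}.\tag{5}$$

These play the role of the reorganization energy in Marcus's theory of electron transfer [14].

Sharp constants are available on the *isotropic lattice*, a discrete version of Eshelby's centers of dilatation [15] without the image interaction. Each atom occupies one cell of a periodic cubic lattice. The faces can move and a barostat adds a uniform dilation, so the cell volumes $V_i$ are independent coordinates. The energy is

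$$U=\sum_i\left[h_i(\sigma_i)+\tfrac K2(V_i-v_{\sigma_i})^2\right]+U_T.\tag{6}$$

The site energies $h_i$ are arbitrary, and $U_T$ is a positive quadratic form in the divergence-free part of the face displacements. Here $\Gamma$ is $K$ times the identity, so $\lambda_\pm=K\Delta_\pm^2/2$. For a binary alloy, $\lambda_-=\lambda_+=\lambda$.

## III. Results

*The speed limit of fixed-position moves.—* The species of an atom can be read from the volume of its cage. It therefore cannot change much faster than that volume does.

**Result 1.** *Consider any algorithm for model (4), run in equilibrium, whose label changes occur at fixed positions.*

*(a) If $\sigma_i$ can change on $n_{\rm MC}$ prescribed occasions, then, whatever is done to the positions in between,*

$$\Pr[\sigma_i(t)\ne\sigma_i(0)]\le2n_{\rm MC}\,e^{-\beta\lambda_-/4}.\tag{7}$$

*(b) If the positions follow continuous MD trajectories with Maxwellian velocities, then, for any number of label moves,*

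$$\Pr[\sigma_i(t)\ne\sigma_i(0)]\le\left[2+\frac{(q-1)\omega_mt}{\pi}\right]e^{-\beta\lambda_-/4}.\tag{8}$$

*Proof.* Define $V_i=\sum_j(\Gamma^{-1})_{ij}f_j\cdot u$, which is the cell volume in model (6). Then $V_i=v_{\sigma_i}+\xi_i$, where $\xi_i$ is a centered Gaussian, independent of the labels, with variance $s_i^2=(\Gamma^{-1})_{ii}/\beta$. Let $\hat\sigma_i$ be the species whose size is closest to $V_i$. Then

$$\Pr[\hat\sigma_i\ne\sigma_i]\le\Pr[|\xi_i|\ge\Delta_-/2]\le e^{-\beta\lambda_-/4}.$$

A fixed-position move does not change $\hat\sigma_i$. It can change $\sigma_i$ only if $\hat\sigma_i\neq\sigma_i$ just before or just after the move. Both states have law $\Pi$, which gives (a).

Under MD, $\hat\sigma_i$ changes only when $V_i$ crosses one of the $q-1$ midpoints between consecutive sizes. The density of $V_i$ at a midpoint is at most $e^{-\beta\lambda_-/4}/(\sqrt{2\pi}s_i)$. The velocity $\dot V_i$ is an independent Gaussian with variance at most $\omega_m^2s_i^2$, so $\langle|\dot V_i|\rangle\le\sqrt{2/\pi}\,\omega_ms_i$. The crossing rate is the product of these two quantities (Rice's formula [16]), and is at most $(\omega_m/\pi)e^{-\beta\lambda_-/4}$. Adding the probabilities that $\hat\sigma_i\ne\sigma_i$ at times $0$ and $t$ gives (b). ∎

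By Eq. (2), reaching $C\le1/e$ requires

$$n_{\rm MC}\ge0.3\,\chi\,e^{\beta\lambda_-/4}.\tag{9}$$

The proof uses neither reversibility nor locality of the label moves, and it holds equally at fixed composition. It thus covers VC SGC, pair swaps and collective swaps. Part (b) shows that even an infinite transmutation frequency leaves the barrier in place.

*The optimal dressing.—* The exact response $H^{-1}f_i$ extends over the whole sample. A local dressing leaves a remainder $\delta_i=H^{-1}f_i-w_i$, with residual energy

$$\lambda_{\rm res}=\frac{\Delta_+^2}{2}\max_i\ \delta_i\cdot H\delta_i.\tag{10}$$

To bound it, let $\nu_i(\omega)$ be the fraction of $\Gamma_{ii}$ contributed by normal modes of frequency at most $\omega$. Let $A$ be the smallest constant such that $\nu_i(\omega)\le A(\omega/\omega_m)^3$ for all $i$ and $\omega$. This constant is finite in every sample. It is independent of $N$ when the coupling to low-frequency modes obeys the Debye law uniformly.

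**Result 2.**

*(a) In model (4), for every integer $\ell\ge2$, there is a dressing that extends at most $\ell-2$ interaction ranges beyond the support of $f_i$ and has $\lambda_{\rm res}\le4A\lambda_+/\ell^3$.*

*(b) In model (6), for every $m\ge1$, there is a dressing confined to a ball of $M=m+O(m^{2/3})$ cells with $\lambda_{\rm res}\le\lambda_+/m$, provided the ball fits in the box.*

*(c) In model (6), consider any $\Pi$-preserving move that alters only $\sigma_i$ and the interior faces of a prescribed cluster of $M$ cells containing $i$. In equilibrium, it changes $\sigma_i$ with probability at most $2e^{-\beta\lambda_-/4M}$.*

*Proof.* For (a), set $\sin\theta=\omega/\omega_m$ and take the Fejér kernel

$$Q(\omega^2)=\left[\frac{\sin\ell\theta}{\ell\sin\theta}\right]^2.$$

This is a polynomial of degree $\ell-1$ in $\omega^2$, with $Q(0)=1$. Hence $w_i=[1-Q(H)]H^{-1}f_i$ is a polynomial of degree $\ell-2$ in $H$ applied to $f_i$, which gives the stated range.

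The remainder is $\delta_i=Q(H)f_i$. With $\omega_0=\omega_m/\ell$, we have $0\le Q\le\min\{1,\omega_0^2/\omega^2\}$. Integrating by parts,

$$\frac{\delta_i\cdot H\delta_i}{\Gamma_{ii}}=\int Q^2\,d\nu_i\le\int_{\omega_0}^\infty\frac{4\omega_0^4}{\omega^5}\,\nu_i(\omega)\,d\omega\le\frac{4A}{\ell^3}.$$

For (b), we use the divisible sandpile of Levine and Peres (Ref. [17], Theorem 1.3 and Lemma 3.1). They construct a lattice function $\vartheta$ such that $m1_{j=i}+\nabla^2\vartheta_j$ lies in $[0,1]$ for every cell $j$. Both functions vanish outside a ball of radius $(3m/4\pi)^{1/3}+O(1)$ around $i$.

Take the face displacements to be $w_i=-\nabla\vartheta/m$. This is a gradient, so $U_T$ is unchanged. The volume of cell $j$ changes by $1_{j=i}-\rho_{ij}$, where $0\le\rho_{ij}\le1/m$ and $\sum_j\rho_{ij}=1$. Therefore $\delta_i\cdot H\delta_i=K\sum_j\rho_{ij}^2\le K/m$.

For (c), let $X$ be the sum of $V_j-v_{\sigma_j}$ over the cluster. In equilibrium, $X$ is a centered Gaussian with variance $M/\beta K$. The move conserves the cluster volume, so a change of $\sigma_i$ shifts $X$ by at least $\Delta_-$. This requires $|X|\ge\Delta_-/2$ before or after the move. Each of these events has probability at most $e^{-\beta\lambda_-/4M}$. ∎

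Part (c) shows that relaxing a fixed shell of neighbors, in any exact manner, lowers the activation energy but does not remove it. If an attempt costs $M$ cell evaluations, the cost per label change is at least

$$\tfrac12Me^{\beta\lambda_-/4M}\ge\tfrac e8\,\beta\lambda_-.\tag{11}$$

Parts (a) and (b) achieve $\beta\lambda_{\rm res}\le1$ by moving a number of atoms proportional to $\beta\lambda_+$. The dressing radius should therefore grow as $T^{-1/3}$.

*Dynamics.—* A high acceptance rate does not by itself imply fast relaxation. We first show that one dressed sweep is enough to decorrelate the labels.

**Result 3.** *In model (6), let the labels evolve by dressed heat-bath moves at prescribed times, with the dressing of Result 2(b). Any $\Pi$-preserving motion of the positions is allowed in between. Once every atom has been updated,*

$$C(t)^2\le k+\frac{\beta\lambda_+}{2m}.\tag{12}$$

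*This holds for all $N$, $q$, $\mu$ and site energies.*

*Proof.* Condition on the history before the last update of atom $i$. Its new label has law $p_i$, and $\langle p_i\rangle=P_i$. The contribution of this atom to the covariance sum in Eq. (2) is

$$\Big\langle\sum_a[p_i(a)-P_i(a)]\,[1_{\sigma_i(0)=a}-P_i(a)]\Big\rangle .$$

The Cauchy–Schwarz inequality then gives $C^2\le\sum_i\langle\|p_i-P_i\|_2^2\rangle/N\chi$.

Draw $b$ from $P_i$ independently of the state, and define the mean work

$$W_i=\Big\langle\ln\frac{p_i(\sigma_i)}{p_i(b)}\Big\rangle=\Big\langle\sum_a[p_i(a)-P_i(a)]\ln\frac{p_i(a)}{P_i(a)}\Big\rangle.$$

The last sum is the relative entropy taken in both directions. By Pinsker's inequality [18], it is at least $\|p_i-P_i\|_1^2$. That in turn is at least $2\|p_i-P_i\|_2^2$, because the entries of $p_i-P_i$ sum to zero. For any potential, therefore,

$$C^2\le\frac{\sum_iW_i}{2N\chi}.\tag{13}$$

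We now evaluate $W_i$ in model (6), using $\Pr[b\ne\sigma_i]=\chi_i$.

- The terms containing $h_i$, $\mu$ and $n^*$ average to zero, since $b$ and $\sigma_i$ have the same law.
- The move shifts $\xi_j$ by $-(v_b-v_{\sigma_i})\rho_{ij}$. The $\xi_j$ are centered and independent of the labels, so the elastic term is at most $\chi_i\beta\lambda_+/m$.
- The constraint contributes $2k\chi_i+2k\langle n_b-n_{\sigma_i}\rangle$. Summed over $i$, the second term equals $-2k\sum_a\mathrm{Var}\,n_a\le0$.

Thus $\sum_iW_i\le N\chi(2k+\beta\lambda_+/m)$, and Eq. (12) follows. ∎

With $k\le1/20$ and $m\ge6\beta\lambda_+$, one sweep gives $C<1/e$. At low temperature its cost is $O(q\beta\lambda_+)$ cell evaluations per atom, against the exponential requirement (9). When $q$, $\chi$ and $\lambda_+/\lambda_-$ are of order one, this matches the lower bound (11) up to a constant.

*Chemical interactions.—* We next treat the slowest mode of the full system, for an arbitrary potential. Let each atom attempt a dressed Metropolis move at unit rate. Let the positions follow any reversible dynamics whose relaxation time at fixed labels is at most $\tau_v$. Relaxation times are here inverse spectral gaps, and $\tau$ is that of the combined process.

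The benchmark is the relaxation time $\tau_0$ of Metropolis transmutations applied directly to $\Pi(\sigma)$. It describes an ideal algorithm in which all positions have been integrated out. For a transmutation $e=(\sigma\to\sigma')$ with map $T$ and Jacobian $J$, define the overlap

$$\alpha_e=\int\psi_e\,dx,\qquad\psi_e(x)=\min\{\Pi_\sigma(x),\ \Pi_{\sigma'}(Tx)J(x)\},\tag{14}$$

and let $\alpha=\min_e\alpha_e$. In model (4) the two densities are shifted Gaussians, so $\alpha=\mathrm{erfc}(\sqrt{\beta\lambda_{\rm res}}/2)$.

**Result 4.** *For any potential, and any maps for which reverse moves use inverse maps,*

$$\tau_0\le\tau\le\max\left\{\frac{3\tau_0}{\alpha},\ \tau_v\left(1+\frac{3\Lambda\tau_0}{\alpha}\right)\right\}\tag{15}$$

*with $\Lambda=N$. In model (4) one may instead take $\Lambda=\|R\|$, where $R$ is the matrix $\delta_i\cdot H\delta_j$ normalized to unit diagonal. Atoms with $\delta_i=0$ are omitted from $R$.*

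*Proof.* We follow the decomposition strategy of Ref. [19]. For an observable $g$, write $\bar g(\sigma)$ for its mean under $\Pi_\sigma$, and let $\Delta_eg=g(Tx,\sigma')-g(x,\sigma)$. Set $c_e=\min\{\Pi(\sigma),\Pi(\sigma')\}/[2(q-1)]$. The ideal and dressed Dirichlet forms, summed over directed moves, satisfy

$$\mathcal E_0(\bar g)=\sum_ec_e[\bar g(\sigma')-\bar g(\sigma)]^2,\qquad\mathcal E_T(g)\ge\sum_ec_e\int\psi_e(\Delta_eg)^2dx.$$

The total dressed flux through a move never exceeds the ideal flux. Testing with functions of the labels alone gives $\tau\ge\tau_0$.

For the upper bound, let $r_e=\psi_e/(\alpha_e\Pi_\sigma)$. It has mean one and lies in $[0,1/\alpha]$, so its variance is at most $1/\alpha$. With $\bar e$ the reverse move,

$$\bar g(\sigma')-\bar g(\sigma)=\frac1{\alpha_e}\int\psi_e\,\Delta_eg\,dx+\mathrm{Cov}_\sigma(r_e,g)-\mathrm{Cov}_{\sigma'}(r_{\bar e},g).\tag{16}$$

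Split the moves leaving $\sigma$ into $q-1$ families, each with one move per atom. For each family, Cauchy–Schwarz gives

$$\sum_e\mathrm{Cov}_\sigma(r_e,g)^2\le\frac\Lambda\alpha\mathrm{Var}_\sigma g\tag{17}$$

with $\Lambda=N$. Square Eq. (16), bound the result by three times the sum of squares, and apply Jensen's inequality to the integral. Summing with weights $c_e$ gives

$$\mathcal E_0(\bar g)\le\frac3\alpha\left[\mathcal E_T(g)+\Lambda\langle\mathrm{Var}_\sigma g\rangle\right].$$

We also have $\mathrm{Var}\,g\le\tau_0\mathcal E_0(\bar g)+\langle\mathrm{Var}_\sigma g\rangle$ and $\langle\mathrm{Var}_\sigma g\rangle\le\tau_v\mathcal E_v(g)$, where $\mathcal E_v$ is the Dirichlet form of the positions. Together these prove Eq. (15).

In model (4), the function $r_e$ for atom $i$ depends only on the standard Gaussian $\eta_i\propto\delta_i\cdot H(u-u_\sigma)$. These variables have correlation matrix $R$. Expand any functions $\phi_i(\eta_i)$ in normalized Hermite polynomials, with coefficients $\phi_{ip}$. Then

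$$\mathrm{Var}\sum_i\phi_i=\sum_{p\ge1}\sum_{ij}\phi_{ip}\phi_{jp}R_{ij}^p\le\|R\|\sum_i\mathrm{Var}\,\phi_i,$$

because entrywise multiplication by a correlation matrix does not increase the operator norm. Choose $\phi_i=\mathrm{Cov}_\sigma(r_e,g)\,r_e$ and apply Cauchy–Schwarz to $\mathrm{Cov}_\sigma(\sum_i\phi_i,g)$. This gives Eq. (17) with $\Lambda=\|R\|$. ∎

When $\beta\lambda_{\rm res}\le1$, we have $\alpha\ge\mathrm{erfc}(1/2)>0.47$. Allowing $\Lambda$ vibrational relaxation times per sweep then gives

$$\tau_0\le\tau\le1+6.4\,\tau_0\tag{18}$$

for any chemical energy $E(\sigma)$. In contrast, Eq. (7) and $C(t)\le e^{-t/\tau}$ imply that undressed moves have $\tau\ge\tfrac12\chi e^{\beta\lambda_-/4}$ for every $\tau_v$.

On the isotropic lattice both $\Lambda$ and $\tau_0$ can be bounded explicitly. The entries of $R$ are nonnegative with row sums $1/\sum_j\rho_{ij}^2\le M$, so $\Lambda\le M$.

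The marginal $\Pi(\sigma)$ is an antiferromagnetic Potts model on the complete graph, with weight $e^{-2k}$ for each pair of equal labels. For this model in arbitrary fields, Guo, Spielman and Zhang [20] proved a heat-bath gap per sweep of at least $qe^{-2k}/(q-1+e^{-2k})\ge e^{-2k}$. Since $\min\{p,p'\}\ge pp'$ for probabilities, the Metropolis rule loses at most a factor $q-1$. Hence

$$\tau\le1+6.4\,(q-1)e^{2k}\tag{19}$$

sweeps, independently of temperature, system size and site disorder.

*Anharmonicity.—* The gain survives when the stiffness depends on strain and species. Let $U_a(u)$ and $U_b(u)$ be the energies before and after a given transmutation. Assume that both Hessians lie between $H$ and $\gamma H$ everywhere. For a translation $w$, define

$$F(w)=\langle U_b(u+w)\rangle_a,\qquad\lambda_{\rm res}=\tfrac12\nabla F\cdot H^{-1}\nabla F,$$

$$S=\left\langle\left\|H^{-1/2}\left[\nabla^2U_b(u+w)-\nabla^2U_a(u)\right]H^{-1/2}\right\|_{\rm F}^2\right\rangle_a,$$

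where $\|\cdot\|_{\rm F}$ is the Frobenius norm. In the harmonic case, $S=0$ and $\lambda_{\rm res}$ is the residual energy of this move.

**Result 5.** *The dressed overlap is at least $\tfrac12e^{-\beta\lambda_{\rm res}-S/2}$. The undressed overlap is at most $2e^{-\beta d\cdot Hd/8}$, where $d=\langle u\rangle_b-\langle u\rangle_a$.*

*Proof.* We use three consequences of $\nabla^2U\ge H$ [21]: the logarithmic Sobolev inequality, the Poincaré inequality and Gaussian concentration. Each holds with the same constant as for a Gaussian of covariance $(\beta H)^{-1}$.

Let $\Phi=\nabla U_b(u+w)-\nabla U_a(u)$. By the first inequality, the relative entropy $D$ of the translated distribution $\Pi_a$ with respect to $\Pi_b$ is at most $\frac\beta2\langle\Phi\cdot H^{-1}\Phi\rangle_a$. The mean of $\Phi$ is $\nabla F$. By the second, the variances of the components of $H^{-1/2}\Phi$ sum to at most $S/\beta$. Thus $D\le\beta\lambda_{\rm res}+S/2$. The Bretagnolle–Huber inequality [18] states that the overlap is at least $e^{-D}/2$.

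For the undressed move, the means of $d\cdot Hu$ in the two states differ by $d\cdot Hd$. By concentration, each state puts weight at most $e^{-\beta d\cdot Hd/8}$ beyond the midpoint. ∎

The term $S$ does not grow on cooling. Consider a network $U=\sum_l\varphi_l(\epsilon_l)$, where the bond elongations $\epsilon_l$ are local linear functions of $u$. Suppose $c\le\varphi_l''\le\gamma c$ and $|\varphi_l'''|\le c'$, and set $u\cdot Hu=c\sum_l\epsilon_l^2$. Let a transmutation modify $Z$ bonds, with $|\langle\varphi'_{l,b}-\varphi'_{l,a}\rangle_a|\le t_0$ on each.

If $F(w)\le F(0)$, convexity gives

$$\tfrac12w\cdot Hw\le-w\cdot\nabla F(0)\le t_0\sqrt{Z\,w\cdot Hw/c},$$

so $w\cdot Hw\le4Zt_0^2/c$. The map $u\mapsto\sqrt c\,\epsilon(H^{-1/2}u)$ is an isometry, so $S$ is at most the mean sum of squared changes of $\varphi_l''/c$. These changes are at most $\gamma-1$ on modified bonds and $c'|\epsilon_l(w)|/c$ elsewhere. Therefore

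$$S\le Z\left[(\gamma-1)^2+4(c't_0/c^2)^2\right],\tag{20}$$

which contains neither $\beta$ nor $N$.

At the minimizer $w^*$ of $F$, we have $\lambda_{\rm res}=0$. The overlap in Result 4 then stays bounded away from zero as $T\to0$. The undressed overlap vanishes exponentially whenever $U_a$ and $U_b$ have different minimizers.

This dressing can also be localized. The gradient $\nabla F(0)$ is supported on the modified bonds, so $\ell$ steps of accelerated gradient descent stay within $\ell$ bond ranges of them. These steps reach $F-F(w^*)\le2\gamma\omega_m^2|w^*|^2/\ell^2$ [22], and the minimizer of $F$ on that region does at least as well. The upper bound on the Hessian gives $\lambda_{\rm res}\le\gamma[F-F(w^*)]$. Moving $O(\beta^{3/2})$ atoms thus suffices whenever $|w^*|$ is bounded, as it is for a field decaying like $r^{-2}$.

*Estimates for ZrCu(Al).—* The following numbers only illustrate the formulas. For bulk modulus $B$, shear modulus $G$, atomic volume $\Omega$ and volume misfit $\Delta\Omega$, isotropic elasticity gives

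$$\lambda=\frac{B^2\,\Delta\Omega^2}{2\Omega\,(B+4G/3)}.$$

We take $G=22.5$ GPa [9] and assume $B=110$ GPa, $\Omega=17.5$ Å$^3$ and the elemental Zr–Cu misfit $\Delta\Omega=11.5$ Å$^3$. Then $\lambda\approx2$ eV, and $\beta\lambda\approx33$ at 700 K.

The undressed overlap is about $5\times10^{-5}$. The dressing with $m=7$ involves one cell and its six neighbors, and raises the overlap to about $0.12$. This is a gain of a few hundred per cell evaluation, and the optimized gain grows exponentially on cooling.

Aluminum has an intermediate volume and splits the Zr–Cu change into steps with $\lambda\approx0.7$ and $0.35$ eV. This may contribute to the stronger acceleration found for the ternary alloy [9], in line with the use of intermediate species in Ref. [5]. Dressing lowers the barrier without changing the alloy, so we expect it to help most in ZrCu.

## IV. Summary & Conclusions

In a harmonic glass, every method that changes species at fixed positions faces a misfit barrier of at least $\lambda_-/4$. This includes hybrid MD+VC SGC and collective swaps. Dressed transmutations sample the same ensemble and remove the barrier. On the isotropic lattice, they reduce the cost of chemical decorrelation from exponential to linear in $\beta\lambda$. No local single-atom transmutation does better in order, and no fixed shell of relaxed neighbors suffices. With arbitrary chemical interactions, the dressed dynamics is within a constant factor of the ideal algorithm with positions integrated out.

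Detailed balance holds for any embedded-atom potential, but the proven speedup assumes a stable elastic basin. We have not established a structural relaxation time or an effective cooling rate for liquid ZrCu(Al). The intrinsic time $\tau_0$ can be long when chemical order is strong, and the cost of computing an anharmonic dressing is not included in our bounds. The crystallization observed in Ref. [9] is also not addressed. Settling these points requires simulations, for which the radial move of Sec. II can be tuned by minimizing the mean work in Eq. (13).

## References

[1] A. L. Greer, Science **267**, 1947 (1995).

[2] F. Leoni, M. Ozawa, J. Russo, T. Yanagishima, and A. Ninarello, arXiv:2605.02679.

[3] T. S. Grigera and G. Parisi, Phys. Rev. E **63**, 045102 (2001).

[4] A. Ninarello, L. Berthier, and D. Coslovich, Phys. Rev. X **7**, 021039 (2017).

[5] A. D. S. Parmar, M. Ozawa, and L. Berthier, Phys. Rev. Lett. **125**, 085505 (2020).

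[6] F. Ghimenti, L. Berthier, and F. van Wijland, Phys. Rev. Lett. **133**, 028202 (2024).

[7] B. Sadigh, P. Erhart, A. Stukowski, A. Caro, E. Martinez, and L. Zepeda-Ruiz, Phys. Rev. B **85**, 184203 (2012).

[8] Z. Zhang, J. Ding, and E. Ma, Proc. Natl. Acad. Sci. USA **119**, e2213941119 (2022).

[9] F. Kaśkosz, R. Alvarez-Donado, M. Alava, A. D. S. Parmar, and S. Bonfanti, arXiv:2309.05806.

[10] P. C. Kelires, Phys. Rev. Lett. **75**, 1114 (1995).

[11] L. Galliano, R. Rende, and D. Coslovich, arXiv:2407.03275.

[12] C. Jarzynski, Phys. Rev. E **65**, 046122 (2002).

[13] J. P. Nilmeier, G. E. Crooks, D. D. L. Minh, and J. D. Chodera, Proc. Natl. Acad. Sci. USA **108**, E1009 (2011).

[14] R. A. Marcus, J. Chem. Phys. **24**, 966 (1956).

[15] J. D. Eshelby, Solid State Phys. **3**, 79 (1956).

[16] S. O. Rice, Bell Syst. Tech. J. **24**, 46 (1945).

[17] L. Levine and Y. Peres, Potential Anal. **30**, 1 (2009); arXiv:0704.0688.

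[18] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Sec. 2.4.

[19] M. Jerrum, J.-B. Son, P. Tetali, and E. Vigoda, Ann. Appl. Probab. **14**, 1741 (2004).

[20] H. Guo, D. A. Spielman, and X. Zhang, arXiv:2610.18639, Corollary 19 and its Potts specialization.

[21] D. Bakry, I. Gentil, and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014), Chaps. 4 and 5.

[22] A. Beck and M. Teboulle, SIAM J. Imaging Sci. **2**, 183 (2009), Theorem 4.4.
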